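\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\won}{{\boldsymbol 1}}

\begin{document}

\title{On the growth of the extremal investor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification.} 60K35.
Secondary 60F17, 60G50.}
\thanks{\textit{Key words:} convex hull, extremal investor, invariance
principle, ladder times, phase transition, self-interacting random walk}

\begin{abstract}
The extremal investor of Angel, Benjamini and Vir\'ag is a Gaussian walk whose
drift is $\al$ times the mean of its best and its worst past rate of return. We
determine its growth for every $\al\ge0$. For $\al<1$ it scales to Brownian
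motion, contrary to the $\al$-dependent exponent suggested when the model was
introduced. For $\al=1$ it has a random limiting slope, as predicted, and its
width lies between $n^{2/3}$ and $n^{1-\delta}$. For $\al>1$ it grows
superlinearly, but exponentially only if $\al>2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_1,\xi_2,\ldots$ be independent standard normal variables and let
$\al\ge0$. The \textit{extremal investor} with influence parameter $\al$ is the
process given by $x_0=0$ and
\begin{equation}\label{model}
x_{n+1}=x_n+\al\,\frac{r_n^++r_n^-}{2}+\xi_{n+1}\qquad(n\ge0),
\end{equation}
where $r_0^\pm:=0$ and, for $n\ge1$,
\[
r_n^+:=\max_{0\le m<n}\frac{x_n-x_m}{n-m},\qquad
r_n^-:=\min_{0\le m<n}\frac{x_n-x_m}{n-m}.
\]
One may think of $x_n$ as the logarithmic price of a fund whose buyers react to
its best and its worst performance over periods ending today. Geometrically,
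$r_n^\pm$ are the slopes of the two edges of the convex hull of the graph which
meet at $(n,x_n)$. The \textit{width} of the path is
\[
w_n:=\max_{0\le m\le n}\Big|x_m-\frac mn x_n\Big|.
\]

Angel, Benjamini and Vir\'ag \cite[Section 5]{ABV} proposed this process as a
companion to the \textit{rancher}, a planar walk which avoids its past convex
hull. They proved that the rancher has positive lim sup speed. Zerner \cite{Ze}
obtained a positive lim inf speed, and Comets, Menshikov and Wade \cite{CMW}
treated a version with finite memory. The last two papers do not consider the
investor. For it, \cite{ABV} gives the following picture, without proofs. If
$\al<1$, then $x_n/n$ tends to $0$ and $w_n$ has an exponent between $1/2$ and
$3/4$ which depends on $\al$. If $\al=1$, then $x_n/n$ has a nontrivial almost
sure limit and $w_n=n^{3/4+o(1)}$. If $\al>1$, then $x_n$ blows up
exponentially. We know of no published proof or disproof of these statements.

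We show that the predictions about $x_n/n$ are correct and that the exponent
does not vary in the range $\al<1$.

\begin{theorem}\label{sub}
Let $0\le\al<1$. Then $x_n/n\to0$ a.s., and there is a finite
$\sigma\ge1/(1-\al)$ such that
$(x_{\lfloor nt\rfloor}/(\sigma\sqrt n))_{0\le t\le1}$ converges in law to a
standard Brownian motion $(B_t)_{0\le t\le 1}$. In particular, $w_n/\sqrt n$
converges in law to $\sigma\max_{t\le1}|B_t-tB_1|$.
\end{theorem}

\begin{theorem}\label{crit}
Let $\al=1$. There are a constant $\delta>0$ and a random variable $V$ with an
everywhere positive density such that a.s.
\begin{equation}\label{upper}
x_n=Vn+O(n^{1-\delta})\qquad\mbox{and}\qquad w_n=O(n^{1-\delta}).
\end{equation}
Moreover,
\begin{equation}\label{lower}
\lim_{\eps\to0}\limsup_{n\to\infty}P[w_n\le\eps n^{2/3}]=0.
\end{equation}
\end{theorem}

Exponential growth sets in only at a second threshold.

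\begin{theorem}\label{super}
Let $\al>1$ and put
\[
g_n:=\begin{cases}
n^{\al/(2-\al)}&\mbox{if }1<\al<2,\\
n^{1/4}e^{2\sqrt n}&\mbox{if }\al=2,\\
n^{\al/(\al-2)}(\al/2)^n&\mbox{if }\al>2.
\end{cases}
\]
Then $x_n/g_n$ converges a.s.\ to a finite nonzero random variable.
\end{theorem}

By (\ref{lower}), the order of the width jumps at $\al=1$. We do not obtain the
conjectured critical exponent $3/4$, which remains open.

Theorem \ref{sub} is not a consequence of $\al<1$ alone. If both extremes were
always attained at $m=0$, the drift would be $\al x_n/n$, as for the elephant
random walk, which has exponent $\al$ for $1/2<\al<1$, see \cite{BB}. One has
to show that long edges of the hull are rarely used. For this we borrow the key
idea of \cite[Lemma 3 and Proposition 4]{Ze}. There, ladder times in a slanted
direction serve to detect a particular position of an edge of the hull, their
number is compared with the displacement, and the count enters an exponential
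supermartingale. Zerner deduces that there are many such times. We run the
comparison in the opposite direction and deduce that there are few.

Section 2 fixes notation and Section 3 counts ladder times. In Section 4 we
bound the effect of a perturbation on a path with few long edges. This leads to
Theorem \ref{sub} in Section 5. In Section 6 we restart the critical process at
ladder times, and Section 7 derives Theorem \ref{crit} from the resulting
estimate. Section 8 contains the proof of Theorem \ref{super}.

\section{Notation}

Throughout, $C$ and $c$ denote positive finite constants which may change from
line to line and may depend on $\al$. Numbered constants keep their value.
Events $E_n$ hold \textit{with overwhelming probability} (w.o.p.) if
$P[E_n^c]=O(n^{-K})$ for every $K$. A superscript $(k)$ means that a quantity
is built from $\xi_{k+1},\xi_{k+2},\ldots$ instead of $\xi_1,\xi_2,\ldots$.

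We call $t\ge1$ an \textit{upper $a$-ladder time} if $r_t^-\ge a$, that is, if
$x_t-at\ge x_m-am$ for all $m\le t$. It is a \textit{lower $a$-ladder time} if
$r_t^+\le a$. The same terms are used for any other path $z$, whose extreme
slopes are written $r_t^\pm(z)$.

For a sequence $v=(v_1,v_2,\ldots)$ and $1\le L<t$ put
\[
v[t,L]:=\frac{v_{t-L}+\ldots+v_{t-1}}{L},\qquad
(Tv)_t:=\frac12\Big(\max_{L}v[t,L]+\min_Lv[t,L]\Big),
\]
and $(Tv)_1:=0$. In terms of the increments $v_t=x_t-x_{t-1}$, the recursion
(\ref{model}) reads $v=\al Tv+\xi$. Thus $x$ is an odd function of $\xi$.

The \textit{memory} $\Lambda_t(v)$ is the least $\ell$ such that both the
maximum and the minimum in $(Tv)_t$ are attained in the range $L\le\ell$. We
set $\Lambda_1(v):=1$. If $L$ maximizes $v[t,\cdot]$ and $L'$ maximizes
$v'[t,\cdot]$, then the difference of the two maxima lies between
$(v-v')[t,L']$ and $(v-v')[t,L]$. Minima behave in the same way. Hence for
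$t\ge2$,
\begin{equation}\label{conv}
(Tv-Tv')_t\in\operatorname{conv}
\big\{(v-v')[t,L]:L\le\Lambda_t(v)\vee\Lambda_t(v')\big\}.
\end{equation}
A finite sequence $(L_t)_{t\le n}$ is \textit{$(A,\delta)$-sparse} if, for
every integer $\ell\ge1$, any $\ell$ consecutive indices include at most
$A\ell^{1-\delta}$ indices $t$ with $L_t\ge\ell$.

We use two classical inequalities, in which $\|\cdot\|_p$ is the $\ell^p$-norm
of a sequence. The first is the maximal inequality of Hardy and Littlewood
\cite{HL},
\begin{equation}\label{hl}
\Big\|\big(\max_L|v[t,L]|\big)_t\Big\|_p\le\frac p{p-1}\|v\|_p\qquad(p>1).
\end{equation}
The second is Gaussian concentration \cite[Theorem 5.6]{BLM}: if
$F=F(\xi_1,\ldots,\xi_n)$ is $\lambda$-Lipschitz for $\|\cdot\|_2$, then
\begin{equation}\label{gauss}
P[F-E[F]>\lambda z]\le e^{-z^2/2}\qquad(z\ge0).
\end{equation}

\section{A martingale which counts ladder times}

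At a ladder time the walker has a fair chance to improve its record. Therefore
many ladder times force a large displacement.

\begin{lemma}\label{count}
Let $0\le\al\le1$. There is a constant $c_1$ such that w.o.p.\ the following
holds for all $0\le k<l\le n$ and all $a\in n^{-1}\Z\cap[-n,n]$ with
$\al a\ge a$. The number of upper $a$-ladder times in $[k,l)$ is at most
\begin{equation}\label{cnt}
c_1\Big(\max_{k\le s\le t\le l}\big(x_t-x_s-a(t-s)\big)+(\log n)^2\Big).
\end{equation}
The same is true for $-x$ in place of $x$.
\end{lemma}

\begin{proof}
Fix $k$ and $a$. Let $N_l$ be the number in question and $H_l$ the sum of
$\xi_{t+1}^+$ over these ladder times $t$. At each of them the drift in
(\ref{model}) is at least $\al a\ge a$. So the running maximum of $x_t-at$
grows in the next step by at least $\xi_{t+1}^+$. Summing from the first of
these ladder times on, we see that $H_l$ is at most the maximum in (\ref{cnt}).

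Define $c_1$ by $e^{-1/c_1}=E[\exp(-\xi_1^+)]$. Then
$(\exp(N_l/c_1-H_l))_{l\ge k}$ is a martingale with mean one, and thus
\[
P\big[N_l>c_1(H_l+(\log n)^2)\big]\le\exp(-(\log n)^2).
\]
A union bound over the $O(n^4)$ triples $(k,l,a)$ and symmetry finish the
proof.
\end{proof}

On a path with small displacements a long edge is nearly horizontal, so it ends
at a ladder time. This gives the following.

\begin{lemma}\label{sparse}
Let $0\le\al\le1$, $0<\delta\le1/2$, $n\ge4$ and $(\log n)^2\le B\le\sqrt n$.
Assume that the conclusion of Lemma \ref{count} holds and that
\begin{equation}\label{hoelder}
|x_t-x_s|\le B(t-s)^{1-\delta}\qquad(0\le s<t\le n).
\end{equation}
Then $(\Lambda_t(v))_{t\le n}$ is $(CB,\delta)$-sparse.
\end{lemma}

\begin{proof}
It suffices to consider $2\le\ell\le n$. Choose $\omega\in n^{-1}\Z$ between
$B\ell^{-\delta}$ and $2B\ell^{-\delta}$. If $\Lambda_t(v)\ge\ell$, then one of
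$r_{t-1}^\pm$ is the slope of a chord of length at least $\ell$. By
(\ref{hoelder}), $r_{t-1}^-\ge-\omega$ or $r_{t-1}^+\le\omega$. Hence $t-1$ is
an upper $(-\omega)$-ladder time of $x$ or of $-x$. By (\ref{cnt}) and
(\ref{hoelder}), among $\ell$ consecutive indices this happens at most
$2c_1(B\ell^{1-\delta}+\omega\ell+(\log n)^2)\le8c_1B\ell^{1-\delta}$ times.
\end{proof}

\section{The effect of a perturbation for $\al<1$}

This section is deterministic. By (\ref{conv}) and (\ref{hl}), $\al T$ is a
contraction of $\ell^p$ if $p>1/(1-\al)$. Sparseness yields stability for $p=1$
and $p=2$ as well. The statement is related in spirit to Barnes' result
\cite{Ba} that the spectrum of a kernel with off-diagonal decay does not depend
on $p$.

\begin{prop}\label{stable}
Let $0\le\al<1$, $0<\delta\le1/2$ and $A\ge1$. Assume that $v,v'\in\R^n$ solve
$v=\al Tv+f$ and $v'=\al Tv'+f'$ and that both have $(A,\delta)$-sparse
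memories. Then, with $C$ depending only on $\al$ and $\delta$,
\[
\|v-v'\|_p\le CA^{2/\delta}\|f-f'\|_p\qquad(p=1,2).
\]
\end{prop}

\begin{proof}
Put $u_t:=|v_t-v'_t|$. By (\ref{conv}) there is a $(2A,\delta)$-sparse sequence
$(L_t)$ such that $u_t\le\al u[t,L_t]+|f_t-f'_t|$ for $t\ge2$. Let $\Pi$ be the
matrix whose first row vanishes and whose $t$-th row is the uniform
distribution on $\{t-L_t,\ldots,t-1\}$. Then $u\le G|f-f'|$ coordinatewise,
where $G:=\sum_{j\ge0}\al^j\Pi^j$. The row sums of $G$ are at most $1/(1-\al)$.
We shall show that its column sums are at most $CA^{2/\delta}$. This gives the
case $p=1$. It also gives the case $p=2$, since the squared $\ell^2$-norm of a
nonnegative matrix is at most the product of its largest row and column sums.

Fix a column $k$. Shift the indices by $k$, so that $h_t:=G(k+t,k)$ satisfies
\[
h_t=0\ \ (t<0),\qquad h_0=1,\qquad h_t=\al h[t,L_t]\ \ (1\le t\le n-k).
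\]
Indices beyond $n-k$ are omitted below. Note that $0\le h_t\le1$. Put
$H:=\sum_th_t$, $M:=\max_tth_t$ and $\kappa:=(1-\al)/2$. We claim that
\begin{equation}\label{MH}
M\le H/\kappa.
\end{equation}
Assume that $M>0$ and that the maximum is attained at $t$. If $L_t<\kappa t$,
then $M=th_t\le\al M/(1-\kappa)<M$, which is absurd. So $L_t\ge\kappa t$, and
$M\le tH/L_t\le H/\kappa$.

Next we bound the sum of $h_t$ over $2^i<t\le2^{i+1}$, where $i\ge4$. Put
$J:=\lfloor\sqrt i\rfloor$ and $R:=\lfloor2^{i-1}/J\rfloor$. Let $I$ be the set
of $t\in(2^{i-1},2^{i+1}]$ with $L_t\ge R$. By sparseness,
\[
\#I\le\lceil2^{i+1}/R\rceil\,2AR^{1-\delta}\le2^{i+3}AR^{-\delta}.
\]
Let $Q$ arise from $\Pi$ by replacing all rows with $L_t\ge R$ by zero. Its
column sums are at most $\sum_{1\le d<R}1/d\le i$. On $(2^{i-1},2^{i+1}]$ we
have $h\le2^{1-i}M$ and therefore $h\le\al Qh+2^{1-i}M\won_I$. Starting from
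$t\in(2^i,2^{i+1}]$, we may iterate this inequality $J$ times, because each
application of $Q$ lowers the index by less than $R$. We obtain
\[
h_t\le2^{1-i}M\Big(\al^J+\sum_{j=0}^{J-1}(Q^j\won_I)_t\Big).
\]
Summing over $t$ and using (\ref{MH}) gives
\[
\sum_{2^i<t\le2^{i+1}}h_t\le2M\big(\al^J+8Ji^JAR^{-\delta}\big)
\le CH\big(\al^{\lfloor\sqrt i\rfloor}+A2^{-\delta i/2}\big).
\]
Hence there is $i_0$ with $2^{i_0}\le CA^{2/\delta}$ such that the blocks with
$i\ge i_0$ contribute at most $H/2$ to $H$. The other indices contribute at
most $2^{i_0}+1$. As $H$ is finite, $H\le2(2^{i_0}+1)$.
\end{proof}

\section{Loss of memory and proof of Theorem \ref{sub}}

In this section $0\le\al<1$. We start from a crude bound on the displacements
and improve it by means of Sections 3 and 4.

\begin{lemma}\label{diff}
There is a constant $c_2$ such that, with $B:=(\log n)^{c_2}$, w.o.p.\
$|x_t-x_s|\le B\sqrt{t-s}$ for all $0\le s<t\le n$ and
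$(\Lambda_t(v))_{t\le n}$ is $(B,1/2)$-sparse.
\end{lemma}

\begin{proof}
Fix $p\ge2$ with $\al p/(p-1)<1$. If $v$ and $v'$ are driven by
$\xi,\xi'\in\R^n$, then (\ref{conv}) and (\ref{hl}) give
$\|v-v'\|_p\le C\|\xi-\xi'\|_p\le C\|\xi-\xi'\|_2$. By H\"older's inequality,
$x_t-x_s$ is a $C(t-s)^{1-1/p}$-Lipschitz function of $\xi$. It is odd and thus
centered. By (\ref{gauss}), the bound (\ref{hoelder}) holds w.o.p.\ with
$\delta=1/p$ and the factor $(\log n)^2$.

Let $\mathcal G\subseteq\R^n$ be the set of $\xi$ for which the memories are
$(C(\log n)^2,1/p)$-sparse. Then $\mathcal G=-\mathcal G$, and
$\xi\in\mathcal G$ w.o.p.\ by Lemma \ref{sparse}. By the $\ell^2$-case of
Proposition \ref{stable}, the restriction of $x_t-x_s$ to $\mathcal G$ is
Lipschitz with constant $C(\log n)^{4p}\sqrt{t-s}$. Extend it to $\R^n$ with
the same constant and take the odd part. This leaves the values on $\mathcal G$
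unchanged. Applying (\ref{gauss}) to the extension shows that (\ref{hoelder})
holds w.o.p.\ with $\delta=1/2$ and the factor $(\log n)^{4p+2}$. Another
application of Lemma \ref{sparse} gives the claim with $c_2:=4p+3$.
\end{proof}

It follows that erasing the whole past hardly moves the future path.

\begin{lemma}\label{forget}
There is a constant $c_3$ such that w.o.p.
\[
\big|x_{k+t}-x_k-x_t^{(k)}\big|\le(\log n)^{c_3}
\qquad\mbox{for all $k,t\ge0$ with $k+t\le n$.}
\]
\end{lemma}

\begin{proof}
We may assume the conclusion of Lemma \ref{diff} for all the processes
$x^{(k)}$, $0\le k\le n$. Fix $k$ and put $\tilde v_t:=v_{k+t}$ for
$1\le t\le n-k$. Then
\[
\tilde v_t=\al(T\tilde v)_t+\xi_{k+t}+e_t,\qquad\mbox{where}\quad
e_t:=\al\big((Tv)_{k+t}-(T\tilde v)_t\big).
\]
If $\Lambda_{k+t}(v)<t$, then $e_t=0$ and
$\Lambda_t(\tilde v)=\Lambda_{k+t}(v)$. Otherwise
$\Lambda_t(\tilde v)\le t\le\Lambda_{k+t}(v)$. So the memories of $\tilde v$
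are $(B,1/2)$-sparse.

We have $|e_1|\le B$. For $t\ge2$, all averages $v[k+t,L]$ with $L\ge t-1$ have
modulus at most $B/\sqrt{t-1}$, and the one with $L=t-1$ is taken into account
in $(T\tilde v)_t$. Therefore
\[
|e_t|\le\frac{2B}{\sqrt{t-1}}\,\won\{\Lambda_{k+t}(v)\ge t\}.
\]
By sparseness, each block $2^i<t\le2^{i+1}$ contributes at most $2B^2$ to
$\|e\|_1$. Proposition \ref{stable} now yields
$\|\tilde v-v^{(k)}\|_1\le CB^6\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Lemma \ref{diff} and the Borel--Cantelli lemma show that $x_n/n\to0$ a.s.
Since $\max_{t\le n}|v_t|\le\max_{t\le n}|\xi_t|/(1-\al)$, the exceptional
events of Lemmas \ref{diff} and \ref{forget} contribute $O(1)$ to the moments
below. Put $s_n:=E[x_n^2]^{1/2}$. The variables $x_n$ and $x_n^{(n)}$ are
i.i.d.\ and centered, so Lemma \ref{forget} gives
$|s_{2n}-\sqrt2s_n|\le C(\log2n)^{c_3}$. Consequently,
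\[
\sigma:=\lim_{j\to\infty}2^{-j/2}s_{2^j}
\]
exists and is finite.

To bound $\sigma$ from below, define $z_1:=1$ and
$z_{t+1}:=1+\al(z_1+\ldots+z_t)/t$. This sequence is nondecreasing and tends to
$1/(1-\al)$. By (\ref{conv}) and induction, adding $u>0$ to every $\xi_t$
increases $v_t$ by at least $uz_t$. With $S_n:=\xi_1+\ldots+\xi_n$ we get
\[
E\big[x_n\exp(uS_n-u^2n/2)\big]\ge u(z_1+\ldots+z_n).
\]
Dividing by $u$ and letting $u\to0$ gives
$z_1+\ldots+z_n\le E[x_nS_n]\le s_n\sqrt n$. Thus $\sigma\ge1/(1-\al)$.

Finally, let $b$ be the power of two in $[n^{2/3},2n^{2/3})$ and put
$Y_i:=x_b^{(ib)}$ for $i\ge0$. These variables are i.i.d.\ and centered. By
Lemmas \ref{diff} and \ref{forget}, w.o.p.
\[
\max_{t\le n}\Big|x_t-\sum_{i<\lfloor t/b\rfloor}Y_i\Big|
\le\frac nb(\log n)^{c_3}+\sqrt b\,(\log n)^{c_2}=o(\sqrt n).
\]
The variances of the $\lfloor n/b\rfloor$ variables $Y_i/(\sigma\sqrt n)$ add
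up to $1+o(1)$. By Lemma \ref{diff}, their fourth moments add up to $o(1)$.
These two conditions imply that their partial sums converge to Brownian motion,
by the invariance principle for triangular arrays \cite{Pr}.
\end{proof}

\section{Restarting at ladder times for $\al=1$}

For $\al=1$ there is no contraction. As a substitute we keep the two slopes
apart by force and then relax this constraint step by step. For $\theta\ge0$
define $y=y^\theta$ by $y_0=0$ and
\begin{equation}\label{wedge}
y_{t+1}=y_t+\frac{\big(r_t^+(y)\vee\theta\big)
+\big(r_t^-(y)\wedge(-\theta)\big)}2+\xi_{t+1}.
\end{equation}
This process is again odd in $\xi$. Averages, maxima and minima do not increase
uniform distances. So, by induction, the increments of $y^\theta$ and $y^\phi$
differ by at most $|\theta-\phi|$, and
\begin{equation}\label{lip}
|y_t^\theta-y_t^\phi|\le|\theta-\phi|\,t.
\end{equation}
The next lemma says that erasing the past at a lower ladder time can only raise
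the future.

\begin{lemma}\label{restart}
Let $\theta\ge0$ and $s\ge0$. Let $z$ be a path with $r_s^+(z)\le\theta$ which
satisfies (\ref{wedge}), with $\le$ in place of equality, for $s\le t<s+N$.
Then $y':=(y^\theta)^{(s)}$ satisfies
\[
z_{s+t}-z_s\le y'_t\qquad\mbox{and}\qquad
r_{s+t}^+(z)\le r_t^+(y')\vee\theta\qquad(0\le t\le N).
\]
\end{lemma}

\begin{proof}
Assume that each of the first $t\ge0$ increments of $z$ after time $s$ is at
most the corresponding increment of $y'$. A chord of $z$ which ends at $s+t$
and starts at or after $s$ then has at most the slope of the corresponding
chord of $y'$. The slope of a chord which starts before $s$ is a convex
combination of such a slope (absent if $t=0$) and of a slope which is at most
$r_s^+(z)\le\theta$. Therefore
\[
r^+_{s+t}(z)\vee\theta\le r_t^+(y')\vee\theta,\qquad
r^-_{s+t}(z)\wedge(-\theta)\le r_t^-(y')\wedge(-\theta).
\]
If $t<N$, the next increments are thus ordered as well. The claim follows by
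induction.
\end{proof}

We measure a random variable $Y$ by
\[
\|Y\|_*:=\inf\big\{L>0:P[|Y|>Lz]\le e^{1-\sqrt z}\mbox{ for all }z\ge0\big\}.
\]
Then $E[|Y|]\le C\|Y\|_*$ and $\|Y+Y'\|_*\le4(\|Y\|_*+\|Y'\|_*)$. A bound
$P[|Y|>Lz]\le Ce^{-c\sqrt z}$ for all $z$ implies $\|Y\|_*\le C'L$, where $C'$
depends only on $C$ and $c$. We need a standard estimate for sums with negative
drift.

\begin{lemma}\label{neg}
Let $(\zeta_i,\chi_i)_{i\ge1}$ be i.i.d.\ pairs with $\chi_1\ge0$,
$\|\zeta_1\|_*\le L$, $\|\chi_1\|_*\le L$ and $E[\zeta_1]\le-\eta L$, where
$\eta,L>0$. Then, with $C$ depending only on $\eta$,
\[
\Big\|\sup_{j\ge0}(\zeta_1+\ldots+\zeta_j+\chi_{j+1})\Big\|_*\le CL.
\]
\end{lemma}

\begin{proof}
Assume $L=1$. Given $z>0$ and $j\ge0$, put $u:=z+j$ and
$\lambda:=1/(4\sqrt u)$. Since $\lambda(\zeta_1\wedge u)\le\sqrt{|\zeta_1|}/4$,
we have for $z\ge z_0(\eta)$,
\[
E\big[e^{\lambda(\zeta_1\wedge u)}\big]
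\le1-\lambda\eta+\lambda^2E\big[\zeta_1^2e^{\sqrt{|\zeta_1|}/4}\big]
\le e^{-\lambda\eta/2}.
\]
Hence $P[\zeta_1+\ldots+\zeta_j+\chi_{j+1}>z]$ is at most
\[
jP[\zeta_1>u]+P[\chi_1>z/2+\eta j/4]+e^{-\lambda(z/2+\eta j/4)}
\le Ce^{-c\sqrt{z+j}}.
\]
Summing over $j$ gives the claim.
\end{proof}

\begin{prop}\label{ray}
There is a constant $c_4>0$ such that for all $n\ge1$,
\[
\Big\|\max_{t\le n}|y_t^0|\Big\|_*\le Cn^{1-c_4}.
\]
\end{prop}

\begin{proof}
For $\theta>0$ put
\[
S^\theta:=\sup_{t\ge0}\big(|y_t^\theta|-\theta t/8\big)\qquad\mbox{and}\qquad
D(\theta):=\theta+\|S^\theta\|_*.
\]
We shall prove, with $C$ independent of $\theta$, that
\begin{equation}\label{ind}
D(72)<\infty\qquad\mbox{and}\qquad D(7\theta/8)\le CD(\theta).
\end{equation}
This implies $D(\theta_j)\le C\theta_j^{-\kappa}$ for $\theta_j:=72(7/8)^j$ and
some $\kappa>0$. By (\ref{lip}),
$\max_{t\le n}|y_t^0|\le2\theta_jn+S^{\theta_j}$. Choosing $\theta_j$ of order
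$n^{-1/(\kappa+1)}$ then gives the proposition with $c_4:=1/(\kappa+1)$.

For the first part of (\ref{ind}), write the drift in (\ref{wedge}) as
$\big((r_t^+-\theta)^+-(-r_t^--\theta)^+\big)/2$. Its modulus is at most
$(|r_t^+|\vee|r_t^-|)/2$. By (\ref{hl}) with $p=3$, the vector $v$ of the first
$t$ increments of $y^\theta$ satisfies $\|v\|_3\le\frac34\|v\|_3+\|\xi\|_3$,
where $\xi=(\xi_1,\ldots,\xi_t)$. So $|y_t^\theta|\le4t^{2/3}\|\xi\|_3$. The
function $\|\xi\|_3$ is $1$-Lipschitz and has mean at most $2t^{1/3}$. By
(\ref{gauss}),
\[
P[|y_t^\theta|>9t+z]\le\exp\big(-(t+z)^{2/3}/32\big).
\]
Summing over $t$ shows that $D(72)<\infty$.

For the second part, fix $\theta$ with $D:=D(\theta)<\infty$. Put
$\phi:=7\theta/8$, $y:=y^\phi$, $S:=S^\theta$ and
$t_0:=\lceil D/\theta\rceil\le2D/\theta$. By (\ref{lip}),
\begin{equation}\label{rough}
|y_t|\le\theta t/4+S\qquad(t\ge0).
\end{equation}
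For $t\ge1$ let $\tau(t)$ be the first lower $\phi$-ladder time of $y$ which is
at least $t$. By (\ref{rough}), $y_m-\phi m$ is at least $-9\theta t/8-S$ for
$m\le t$, and it is smaller than this number for $m\ge2t+4S/\theta$. Hence
\begin{equation}\label{tau}
\tau(t)\le2t+4S/\theta+1,\qquad\mbox{and so}\quad
\|\tau(t)\|_*\le Ct\quad(t\ge t_0).
\end{equation}

Given $t\ge1$, cut time into \textit{$t$-blocks} at the stopping times
$\rho_0:=0$ and $\rho_{i+1}:=\rho_i+\tau^{(\rho_i)}(t)$. The paths
$(y_m^{(\rho_i)})_{0\le m\le\rho_{i+1}-\rho_i}$, $i\ge0$, are i.i.d. By Lemma
\ref{restart} and induction, each $\rho_i$ with $i\ge1$ is a lower
$\phi$-ladder time of $y$ itself, and
\begin{equation}\label{dom}
y_{\rho_i+m}-y_{\rho_i}\le y_m^{(\rho_i)}\qquad(i,m\ge0).
\end{equation}

We first use $t_0$-blocks to bound $\tau(t)-t$ uniformly in $t$. Any $t_0$
consecutive integers contain at most one of the $\rho_i$. Decomposing according
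to the last $\rho_i\le t$, we obtain for $z\ge0$,
\begin{align*}
P[\tau(t)-t>z]
&\le\sum_{k=0}^tP[k\in\{\rho_0,\rho_1,\ldots\}]\,P[\tau(t_0)>t-k+z]\\
&\le\sum_{l\ge0}P[\tau(t_0)>lt_0+z]\ \le\ Ce^{-c\sqrt{z/t_0}},
\end{align*}
where the last step uses (\ref{tau}). Thus $E[\tau(t)-t]\le c_5t_0$ for all
$t\ge1$, with an absolute constant $c_5$.

Now we use $t_1$-blocks, where $t_1:=\lceil8(c_5+1)\rceil t_0$. Put
\[
\tau:=\tau(t_1),\qquad\zeta:=y_\tau-\phi\tau/8,\qquad
\chi:=\max_{m\le\tau}|y_m|.
\]
By (\ref{rough}) and (\ref{tau}), $\|\zeta\|_*$ and $\|\chi\|_*$ are at most
$CD$. Since $\tau$ is a lower $\phi$-ladder time,
$y_\tau\le y_{t_1}+\phi(\tau-t_1)$. By symmetry $E[y_{t_1}]=0$. Therefore
\[
E[\zeta]\le\phi c_5t_0-\phi t_1/8\le-\phi t_0\le-7D/8.
\]
The blocks provide i.i.d.\ copies $(\zeta_i,\chi_i)$ of $(\zeta,\chi)$, and by
(\ref{dom}),
\[
0\le\sup_{t\ge0}(y_t-\phi t/8)
\le\sup_{j\ge0}(\zeta_1+\ldots+\zeta_j+\chi_{j+1}).
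\]
Lemma \ref{neg} and symmetry give $\|S^\phi\|_*\le CD$, which proves
(\ref{ind}).
\end{proof}

\section{The critical width and proof of Theorem \ref{crit}}

In this section $\al=1$. The upper bound rests on Section 6, the lower bound on
Lemma \ref{count}.

\begin{proof}[Proof of (\ref{upper})]
We claim that
\begin{equation}\label{width}
w_n\le H_n:=\max_{s,t\le n}\big|(y^0)_t^{(s)}\big|.
\end{equation}
The path $z_t:=x_t-tx_n/n$ vanishes at $0$ and at $n$. Since $\al=1$, it obeys
(\ref{model}) from time $1$ on. Assume that its minimum over $[0,n]$ is smaller
than $-H_n$ and is attained at $s$. Then $s\ge1$ and $r_s^+(z)\le0$. Let
$s+N\le n$ be the first time after $s$ at which $z$ is nonnegative. For
$s\le t<s+N$ we have $r_t^-(z)\le z_t/t<0$. So Lemma \ref{restart}, which is a
pathwise statement, applies with $\theta=0$. It gives $z_{s+N}\le z_s+H_n<0$, a
contradiction. The maximum is treated by changing all signs. This proves
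(\ref{width}).

Put $\delta:=c_4/2$. By (\ref{width}) and Proposition \ref{ray},
\[
P[w_n>n^{1-\delta}]\le(n+1)\exp(1-cn^{\delta/2}).
\]
Hence a.s.\ $w_n\le n^{1-\delta}$ for all large $n$. For such $n$ and
$n/2\le m\le n$ we have $|x_m/m-x_n/n|\le2n^{-\delta}$. Summing over dyadic
scales shows that $x_n/n$ converges to some $V$ at rate $O(n^{-\delta})$.

Finally, $(x_n-n\xi_1)_n$ is the process obtained on replacing $\xi_1$ by $0$.
So $V-\xi_1$ is independent of $\xi_1$, and $V$ has a positive density.
\end{proof}

For the lower bound we bend the path slightly and show that this has a bounded
cost. This is the method of Mermin and Wagner; see \cite{Ch} for its use in
lower bounds on fluctuations.

\begin{proof}[Proof of (\ref{lower})]
Fix $J\ge1$ and $\eps>0$, let $n$ be large and put $W:=\eps n^{2/3}$. Let
$\Gamma$ be the set of increment vectors $v\in\R^n$ for which $w_n\le W$,
$|v_1|\le W$ and the conclusion of Lemma \ref{count} holds. Then
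$P[v\in\Gamma]\ge P[w_n\le W]-o(1)$. For $1\le j\le J$ define
\[
s_j:=30jW/n\qquad\mbox{and}\qquad h_t^j:=s_jt/n\quad(1\le t\le n).
\]
With $m:=\lfloor n/2\rfloor$, adding $h^j$ to $v$ lowers $x_m-mx_n/n$ by
$js_1m(n-m)/(2n)$, and $s_1m(n-m)/(2n)\ge3W$. Hence the sets $\Gamma+h^j$ are
disjoint.

Fix $j$, drop it from the notation and put $\eta:=h-T(v+h)+Tv$. Note that
$\eta_t$ depends only on $v_1,\ldots,v_{t-1}$. By (\ref{conv}),
\[
|\eta_t|\le sL_t/n,\qquad\mbox{where}\quad
L_t:=\Lambda_t(v)\vee\Lambda_t(v+h).
\]
Let $v\in\Gamma$, $2\le\ell\le n$ and $a:=x_n/n$. Then $|a|\le2W$. A chord of
length at least $\ell$ has a slope within $2W/\ell$ of $a$, and adding $h$
raises any slope by an amount in $[0,s]$. Therefore, if $L_t\ge\ell$, then
$t-1$ is an upper $(a-\omega)$-ladder time or a lower $(a+\omega)$-ladder time
of $x$, where $\omega:=2W/\ell+s\le32JW/\ell$. We round $a\pm\omega$ outwards
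to $n^{-1}\Z$ and apply Lemma \ref{count} on $[0,n)$. This gives
\[
\#\{t\le n:L_t\ge\ell\}\le2c_1\big(2W+\omega n+1+(\log n)^2\big)\le CJWn/\ell.
\]
The final bound also holds for $\ell=1$. Summing over the powers of two
$\ell\le n$ yields
\[
\|\eta\|_2^2\le\frac{s^2}{n^2}\sum_\ell4\ell^2\,\frac{CJWn}\ell
\le Cs^2JW\le CJ^3\eps^3\qquad\mbox{on }\Gamma.
\]
Let $\eps$ be so small that the right hand side is at most $1$.

The vector $v$ has the density $(2\pi)^{-n/2}\exp(-\|v-Tv\|_2^2/2)$, and
$v+h-T(v+h)=\xi+\eta$. Thus
\[
P[v\in\Gamma+h]=E\Big[\won\{v\in\Gamma\}
\exp\Big(-\sum_t\xi_t\eta_t-\frac12\|\eta\|_2^2\Big)\Big].
\]
On $\Gamma$ the sum in the exponent equals
$\sum_t\xi_t\eta_t\won\{\eta_1^2+\ldots+\eta_t^2\le1\}$, whose second moment is
at most $1$. By Chebyshev's inequality, for every $K>0$,
\[
P[v\in\Gamma+h]\ge e^{-K-1}\big(P[v\in\Gamma]-K^{-2}\big).
\]
Summing over the $J$ disjoint translates gives
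$P[v\in\Gamma]\le K^{-2}+e^{K+1}/J$. Let $n\to\infty$, $\eps\to0$, $J\to\infty$
and $K\to\infty$, in this order.
\end{proof}

\section{Superlinear growth and proof of Theorem \ref{super}}

Now let $\al>1$. Put $\beta:=\al/2$, $\eps:=\min\{\al-1,1\}/4$ and
$m_n:=x_n/n$. We first show that one of the two edges is eventually anchored at
the origin. This edge slows the growth down.

\begin{lemma}\label{escape}
A.s.\ there is $N\ge3$ such that, possibly after changing the signs of $x$ and
$\xi$, the sequence $(m_n)_{n\ge N}$ is increasing and for all $n\ge N$,
\begin{equation}\label{esc}
m_n\ge n^\eps,\qquad|\xi_{n+1}|\le\log n\le m_n/2,\qquad
v_{n+1}=\beta(r_n^++m_n)+\xi_{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
Define $z_1:=1$ and $z_{t+1}:=\al(z_1+\ldots+z_t)/t$. This sequence is
increasing, and
\[
\frac{z_1+\ldots+z_n}n=\prod_{t=1}^{n-1}\frac{t+\al}{t+1}\ge cn^{\al-1}.
\]
By (\ref{conv}) and induction, adding $u>0$ to $\xi_1$ increases $v_t$ by at
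least $uz_t$ and hence $m_n$ by at least $cun^{\al-1}$. Conditioning on
$\xi_2,\xi_3,\ldots$, we get $P[|m_n|\le n^\eps]\le Cn^{-\eps}$. So a.s.\
$|m_{2^j}|>2^{j\eps}$ for all large $j$.

Let $N$ maximize $|m_n|$ over $1\le n\le2^j$. Then $|m_N|\ge N^\eps$, and
$N\to\infty$ as $j\to\infty$. Fix $j$ so large that
$|\xi_{n+1}|\le\log n\le2\eps n^\eps$ for all $n\ge N$, and choose the signs so
that $m_N>0$. Assume for some $n\ge N$ that $m_n=\max_{t\le n}m_t\ge n^\eps$,
which is true for $n=N$. Then $r_n^-=m_n$, so (\ref{esc}) holds and
$v_{n+1}\ge\al m_n-\log n\ge(1+2\eps)m_n$. By the identity
\begin{equation}\label{mean}
m_{n+1}=m_n+\frac{v_{n+1}-m_n}{n+1}
\end{equation}
we obtain $m_{n+1}\ge(1+\eps/n)m_n\ge(n+1)^\eps$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
We argue pathwise from Lemma \ref{escape}. Implicit constants may be random.

First let $\beta<1$ and put $\gamma:=\beta/(1-\beta)=\al/(2-\al)$. Choose
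$K\ge1/(1-\beta)$ such that
\begin{equation}\label{rplus}
r_n^+\le\gamma m_n+K\log n
\end{equation}
for $n=N$. By (\ref{esc}), the bound (\ref{rplus}) implies
$v_{n+1}\le\gamma m_n+K\log n$. Since $r_{n+1}^+\le r_n^+\vee v_{n+1}$, it
holds for all $n\ge N$. In particular, $m_{n+1}-m_n=O(m_n/n)$ by (\ref{mean}).
On the other hand, $r_n^+\ge v_n$. So (\ref{esc}) shows that
$e_n:=\gamma m_n-v_n$ satisfies $e_{n+1}\le\beta e_n+O(m_n/n+\log n)$. As
$\beta<1$ and $m_n$ increases, $e_n\le O(m_n/n+\log n)$. The two bounds
together give $v_{n+1}=\gamma m_n+O(m_n/n+\log n)$. By (\ref{mean}),
\[
\frac{m_{n+1}}{m_n}=1+\frac{\gamma-1}n+O(n^{-1-\eps}\log n).
\]
Hence $x_n/n^\gamma=m_n/n^{\gamma-1}$ has a limit in $(0,\infty)$.

Now let $\beta\ge1$. By (\ref{esc}), $v_{n+1}\ge r_n^++m_n/2$. Therefore
$r_n^+=v_n\ge cn^{1+\eps}$ for $n>N$, and
\[
v_{n+1}=(1+\lambda_n)\,\beta(v_n+x_n/n),\qquad\mbox{where}\quad
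|\lambda_n|\le1/2,\quad\sum_n|\lambda_n|<\infty.
\]
We compare this with the recursion without noise,
\[
a_0:=0,\quad a_1:=1,\quad a_{n+1}-a_n=\beta(a_n-a_{n-1}+a_n/n),
\]
whose solution increases to infinity. Put $p_n:=x_n/a_n$ and
$q_n:=v_n/(a_n-a_{n-1})$. Then $q_{n+1}$ is $1+\lambda_n$ times a convex
combination of $p_n$ and $q_n$. Moreover, $p_{n+1}$ is the convex combination
of $p_n$ and $q_{n+1}$ with weight $a_n/a_{n+1}$ on $p_n$. In one step,
$p_n\vee q_n$ thus grows at most by the factor $1+|\lambda_n|$, and
$p_n\wedge q_n$ shrinks at most by the factor $1-|\lambda_n|$. So both have
limits in $(0,\infty)$. These limits agree, because
\[
a_{n+1}|q_{n+1}-p_{n+1}|=a_n|q_{n+1}-p_n|\le a_n|q_n-p_n|+O(a_n|\lambda_n|)
\]
and $\sum_{N<t<n}a_t|\lambda_t|=o(a_n)$. Hence $x_n/a_n$ has a limit in
$(0,\infty)$.

It remains to compare $a_n$ with $g_n$. By the recursion, the power series
$F(z):=1+\beta\sum_{n\ge1}a_nz^n/n$ solves $(1-z)(1-\beta z)F'=\beta F$. So
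\[
F(z)=\exp\Big(\frac z{1-z}\Big)\quad(\beta=1),\qquad
F(z)=\Big(\frac{1-z}{1-\beta z}\Big)^{\beta/(\beta-1)}\quad(\beta>1).
\]
The $n$-th coefficients of these two functions are asymptotic to positive
multiples of $n^{-3/4}e^{2\sqrt n}$ and $n^{\beta/(\beta-1)-1}\beta^n$,
respectively, see \cite[Chapters VIII and VI]{FS}. Since
$\beta/(\beta-1)=\al/(\al-2)$, in both cases $a_n/g_n$ has a limit in
$(0,\infty)$.
\end{proof}

\end{document}
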